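# Nematic Phase without Spin-Glass Order on the Cubic Lattice: A Proof for the n-Component Cubic-Spin Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nematic phase of the $n$-component cubic-spin spin glass is known from numerical renormalization on a hierarchical lattice. We prove that it occurs on $\mathbb Z^d$, for every $d\ge3$, every $n\ge3$ and every antiferromagnetic bond concentration $0<p<1$. The couplings are independent, bounded and nearest-neighbor. Their magnitudes have a suitably diluted distribution that depends only on the bond direction. At all sufficiently low temperatures the spins select a common axis, while spin-glass correlations decay exponentially in every Gibbs state. We also prove, for any lattice and any couplings, that spin-glass order forces nematic order, and that the two coincide for $n=2$. The condition $n\ge3$ is therefore sharp.

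## I. Cubic-Spin Spin Glass on the Cubic Lattice and Nematic Order without Freezing

A vector spin glass can choose an axis without freezing any spin along it. Tunca and Berker found this nematic order for Heisenberg spins [1]. For cubic spins with $n\ge3$, Artun, Sarman and Berker found a nematic phase between the disordered and spin-glass phases [2,3]. These results come from numerical iteration of the Migdal-Kadanoff recursion, which is an uncontrolled approximation for the cubic lattice. A related separation of transitions has been reported in the Potts spin glass, which contains an explicit ferromagnetic Potts interaction [4]. Ising spin-glass order has recently been proved on a $d=3$ hierarchical lattice [5]. Here we establish the nematic phase, including the absence of spin-glass order, on the Euclidean lattice.

The Hamiltonian is that of Ref. [2],
$$-\beta\mathcal H=\beta\sum_{\langle xy\rangle}J_{xy}\,s_x\cdot s_y,\qquad s_x\in\{\pm e_1,\dots,\pm e_n\}.\tag{1}$$
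All signs and magnitudes are independent, and each sign is negative with probability $p$. We call lattice direction 1 horizontal, direction 2 vertical, and the others transverse. The $(1,2)$ planes are *layers*. With $M=30d$ and $\varepsilon=\delta^3$, the magnitudes are distributed as follows.

| Direction | Absent, $J=0$ | Weak, uniform on $(0,1)$ | Strong |
|---|---|---|---|
| horizontal | $\rho\delta$ | $1-\rho\delta-\varepsilon$ | $\varepsilon$: equal to $M$ (a *rail*) |
| vertical | $1-\delta-\varepsilon$ | $\delta$ | $\varepsilon$: uniform on $(3M,4M)$ (a *rung*) |
| transverse | $1-q$ | $q$ | none |

Nematic order is measured by $Q(z)=(nz^2-1)/(n-1)$. We write $\mathbb E$ for the disorder average and use the maximum norm for distances. Let $\Lambda_L=[-L^2,L^2]^2\times[-L,L]^{d-2}$.

**Theorem 1.** *Let $d\ge3$ and $0<p<1$. There are $\delta,\rho,q>0$ and constants $\theta,c,C>0$ such that the following holds for every $n\ge3$, all $\beta\ge\beta_0(n,d,p)$ and every site $x$.*

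*(a) With all spins outside $\Lambda_L$ equal to $e_1$,*
$$\liminf_{L\to\infty}\mathbb E\langle Q(s_x\cdot e_1)\rangle_{\Lambda_L}\ge\theta/2 .$$

*(b) With the maximum taken over all boundary spins,*
$$\mathbb E\max\big|\langle s_x\rangle_{x+[-L,L]^d}\big|\le Ce^{-cL}.$$

By (b), almost surely every Gibbs state has $\langle s_x\rangle=0$ at every site. There is no ferromagnetic, antiferromagnetic or Edwards-Anderson order. Conditioning outside a cube around $x$ also shows that $\mathbb E\langle s_x\cdot s_y\rangle^2$ decays exponentially. By (a), the symmetry between the axes is nevertheless broken. The couplings are bounded, so the high-temperature state is unique and a phase transition occurs.

**Theorem 2.** *On any finite graph, with any couplings and $n\ge2$, let $u=\langle Q(s_x\cdot s_y)\rangle$. Then $u\ge0$ and*
$$\langle s_x\cdot s_y\rangle^2\le u\,\frac{2+(n-2)u}{n}\le u .\tag{2}$$
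*For $n=2$ both inequalities are equalities.*

The mechanism of Theorem 1 is as follows. Frustrated parallel paths of equal strength cancel, and so fail to transmit the sign of a spin. This is the effect studied by Bray and Feng for diluted Ising spin glasses [6] (see also [7]). For $n\ge3$ such paths can still transmit the axis entropically, which is a form of order by disorder [8]. We show that axes then percolate strictly before signs do, and that this survives at nonzero temperature.

## II. Positive Transfer Matrices and Exactly Decimated Frustrated Loops

### A. Proof of Theorem 2

We allow each bond to have nonnegative weights $T_+,T_-,T_0$ for $s\cdot s'=1,-1,0$. Call it *admissible* if $T_+T_-\ge T_0^2$. The bonds of Eq. (1) are admissible with equality, and so are the constraints $s=s'$ and $s=-s'$. We prove $u\ge0$ and Eq. (2) for all admissible systems.

Fix the set $U\ni x,y$ of sites whose spins lie in the $(e_1,e_2)$ plane, and fix all other spins. On $U$ use the two-Ising representation of a four-state spin [9],
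$$s=\tfrac12(\sigma+\tau)e_1+\tfrac12(\sigma-\tau)e_2,\qquad s\cdot s'=\tfrac12(\sigma\sigma'+\tau\tau').$$
Bonds leaving $U$ contribute constants. A bond inside $U$ contributes the $(\sigma\sigma',\tau\tau')$ entry of the positive semidefinite matrix $\begin{pmatrix}T_+&T_0\\T_0&T_-\end{pmatrix}$. By the Schur product theorem, the total weight is a positive semidefinite kernel in the configurations $\sigma$ and $\tau$.

Sum this kernel at fixed $\sigma_x\sigma_y$ and $\tau_x\tau_y$, and then over $U$ and the other spins. By cubic symmetry, the resulting positive semidefinite matrix is proportional to $\begin{pmatrix}P_+&P_0\\P_0&P_-\end{pmatrix}$. Here $P_\pm$ and $2(n-1)P_0$ are the probabilities that $s_x\cdot s_y=\pm1$ and $0$. Hence $P_+P_-\ge P_0^2$.

Normalization gives $u=P_++P_--2P_0$, which is therefore nonnegative. It also gives $P_++P_-+2P_0=[2+(n-2)u]/n$. Equation (2) now follows from
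$$(P_+-P_-)^2\le(P_++P_-)^2-4P_0^2 .$$
For $n=2$ and the bonds of Eq. (1), there is only one $U$ and the kernel has rank one, which gives equality. ∎

A uniform boundary condition acts as a single spin $s_y$, so the theorem applies to it as well.

### B. Small clusters of strong bonds

A *molecule* is a connected component of the graph of strong bonds. It lies in one layer, and is *small* if it has at most six bonds. A small molecule contains at most one cycle. This is a unit square, an upright domino (two rails, four rungs) or a flat domino (four rails, two rungs). A cycle is frustrated if the product of its signs is negative. We distinguish three structures.

- A *dead pair* consists of the two rails of a frustrated square or upright domino in a small molecule.
- A *hinge* is a molecule that is a frustrated flat domino whose two middle sites carry no vertical bond.
- A rail is *irregular* if its molecule is not small, or is a frustrated flat domino other than a hinge.

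```
o---m---o
|       |      a hinge: corners o, middle sites m
o---m---o
```

A site is *proper* if it is not a middle site of a hinge.

We generate each transverse bond from two independent half-bonds, one at each end, each present with probability $\sqrt q$. The bond is present when both halves are. A hinge is *free* if its middle sites carry no half-bonds. Its middle spins then interact only through its rails.

A bond is *satisfied* if $\operatorname{sgn}(J)\,s\cdot s'=1$. Its *loss* $|J|-J\,s\cdot s'$ equals $0$, $|J|$ or $2|J|$. A state of a molecule is *optimal* if it minimizes the total loss of the molecule's own bonds.

**Lemma 1.** *In an optimal state of a small molecule, every bond is satisfied except possibly rails on a frustrated cycle. Given all other spins, a small molecule is nonoptimal with probability at most $(2n)^7e^{-2d\beta}$, and it is optimal in every ground state. For a hinge, any corner spins that satisfy both rungs extend to an optimal state.*

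*Proof.* Without frustration, all bonds can be satisfied and any other state loses at least $M$.

A frustrated cycle has either a bond with loss $2|J|$ or two bonds with orthogonal ends. Its minimal loss is thus $2M$, attained on its rails. Any nonoptimal state loses at least $3M$, as does any state with an unsatisfied rung or an unsatisfied bond off the cycle.

At most $14d$ weak bonds touch the molecule, and their energy varies by less than $28d=M-2d$. This gives the second assertion.

In a hinge with satisfied rungs, suppose the two rungs share an axis. Then one two-rail chain can be satisfied while the other loses $2M$. If the axes differ, each chain can be made to lose exactly $M$. ∎

When the rungs of its cycle are satisfied, the two rails of a dead pair cancel exactly.

### C. Decimation of a hinge

Put $K=\beta M$ and sum over the middle spin of a two-rail chain. If its sign product is positive, the result is
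$$T_+=4\cosh^2K+2(n-2),\qquad T_-=2n,\qquad T_0=4\cosh K+2(n-2).$$
For a negative product, $T_+$ and $T_-$ are exchanged. These weights obey
$$T_+T_-=(1+v)T_0^2,\qquad v=\frac{2(n-2)(\cosh K-1)^2}{(2\cosh K+n-2)^2}\ \xrightarrow{\ \beta\to\infty\ }\ \frac{n-2}{2}.\tag{3}$$

A free hinge with satisfied rungs therefore has weight $T_+T_-$ if its rungs share an axis, and $T_0^2$ otherwise. It is blind to their relative sign, but favors a common axis when $n\ge3$. We express this through bond variables of Edwards-Sokal type [10].

**Lemma 2.** *Let $n\ge3$, and let $\beta$ be large depending only on $n$ and $d$. Fix the couplings, the half-bonds, and a finite region with boundary spins $e_1$. Sum out the middle spins of the free hinges $h$ contained in the region. The remaining spins can be coupled to variables $\omega_h\in\{0,1\}$ so that:*

1. *if $\omega_h=1$, two corners on opposite rungs of $h$ share an axis;*
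2. *given $\omega$, every $Q(s_x\cdot e_1)$ has nonnegative mean;*
3. *given all other $\omega_{h'}$, we have $\omega_h=1$ with probability at least $2/15$.*

*Proof.* By Eq. (3), chain $i=1,2$ has weight $T_0e^{\pm K's\cdot s'}(1+v\chi_i)$. Here $e^{K'}=T_0/T_-$, so $0\le K'\le K$, and $\chi_i$ indicates that $s\cdot s'$ equals the sign product of the chain. Split the product $(1+v\chi_1)(1+v\chi_2)$ by assigning
$$1\ \text{ to }\omega_h=0,\qquad v\chi_1+v\chi_2+v^2\chi_1\chi_2\ \text{ to }\omega_h=1 .$$
Property 1 is immediate. Given $\omega$, the spin measure is a mixture of admissible systems, so Sec. II A gives property 2.

Let $\mu$ be this measure with $\omega_h=0$. The conditional odds of $\omega_h=1$ are at least $v\,\mu(\chi_1+\chi_2)$. By frustration, $\chi_1+\chi_2=1$ whenever both rungs are satisfied and the ends of chain 1 share an axis. By Sec. II A, these ends share an axis with probability at least $1/n$.

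An unsatisfied rung can be repaired by changing one corner spin. This increases the logarithm of the weight by at least $\beta(3M-2M-4d)$. The odds are therefore at least
$$v\big(1/n-4ne^{-26d\beta}\big).$$
As $\beta\to\infty$, the corresponding probability tends to $(n-2)/(3n-2)\ge1/7>2/15$. ∎

## III. Separate Percolation Thresholds for Signs and Axes

For $0\le t\le1$, define a random graph $G(\rho,t)$ in one layer. Start from all present bonds and make three changes, using independent coins:

- delete the dead pairs;
- keep the four rails of each hinge, together, with probability $t/8$;
- keep each irregular rail with probability $1-t$.

The graph $G(\rho,0)$ will bound the transmission of signs from above, and $G(\rho,1)$ will bound the transmission of axes from below.

Give each lattice edge an independent *label*, consisting of its type, its sign and its coins. A hinge uses a coin of the edge between its middle sites. The state of an edge in $G$ then depends only on labels within distance 8. The law of $G$ is invariant under translations and under reflection of either coordinate.

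**Lemma 3.** *There are $\delta>0$ and $\rho\in[\frac12,2]$ such that the cluster radius in $G(\rho,0)$ has an exponential tail, while $G(\rho,1)$ percolates.*

*Proof.* We compare pivotal probabilities, following Aizenman and Grimmett [11]. Irregular rails are rarer than hinges only by a factor $\delta$, so the comparison must be uniform in $\delta$. In Steps 1–4, the constants $c,C$ do not depend on $\delta,\rho,t,L$.

Let $W=1/\delta$ be a large odd integer. Tile the layer by a rectangular array of *cells*, each made of $W$ consecutive sites of one row, with the origin at the center of its cell. Let $\Delta_L$ be the centered array of $(2L+1)^2$ cells, and call its complement the *sink*. Let $\theta_L$ be the probability that $G$ joins $0$ to the sink.

Take $L\ge25$. A *box* is an array of $50\times50$ cells in $\Delta_L$. The *edges of* a rectangle $V\subset\Delta_L$ are those with one end in $V$ and the other in $V$ or the sink. Let $O(V)$ be the event that the connection holds when all edges of $V$ are opened, and fails when all are closed. Let $F(V)$ be the event that $O(V)$ occurs and the connection actually fails. Put
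$$S=\sum_{\text{boxes }B}P(O(B)).$$

*Step 1: removing strong bonds.* Let $E_B$ be the event that no strong bond touches $B$ enlarged by ten cells on each side. We claim that every event $X$ determined by $G$ satisfies
$$P(X)\le2P(X\cap E_B).\tag{4}$$

In each molecule meeting this region, replace a bond by a weak one if it belongs to $G$, and by an absent one otherwise. Distinct molecules share no sites, so $G$ is unchanged. Each replacement multiplies the probability by at least $\delta/(2\varepsilon)$. At most $C^k$ connected sets of $k$ edges contain a given site. Summing over preimages thus costs at most
$$\Big[1+\sum_{k\ge1}(C\varepsilon/\delta)^k\Big]^{CW}\le2$$
for small $\delta$, which proves Eq. (4).

Given $E_B$, the edges inside the enlarged region are independent of each other and of the rest of $G$. Horizontal edges are closed, and vertical edges open, with probabilities of order $1/W$.

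*Step 2: enlarging a box.* Let $B^+$ be $B$ enlarged by one cell on each side, within $\Delta_L$. It is covered by the boxes $B_1,\dots,B_m$ that it contains, with $m\le9$.

On $F(B^+)$ there is a first $i$ such that opening all edges of $B_1,\dots,B_i$ creates the connection. The event that $i$ is this first index does not depend on the edges of $B_1,\dots,B_{i-1}$. Given $E_B$, with probability at least $c$, each of those boxes is internally connected, and is joined to the sink if it borders it. Then $O(B_i)$ occurs. With Eq. (4), this gives
$$P(F(B^+))\le C\sum_iP(O(B_i)).\tag{5}$$

*Step 3: separating the entry points.* Mark the two side columns of $B$, the column of the origin, and the column of each open vertical edge from $B$ to $\Delta_L\setminus B$. Call $B$ *spaced* if all these marks are at least $\kappa W$ apart. Given $E_B$, this fails with probability at most $C\kappa$, provided $\kappa W\ge1$.

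Let $Y$ be the event that $O(B^+)$ occurs and no open path from $0$ to the sink avoids $B$. Then $O(B)\subset Y$, and $Y$ does not depend on edges touching $B$. Given $E_B$, with probability at least $c$, all vertical edges touching $B$ are closed and each half-cell of $B$ contains a closed horizontal edge. Together with $Y$, this implies $F(B^+)$. Hence
$$P(O(B),E_B,\ B\text{ not spaced})\le C\kappa P(Y\cap E_B)\le C\kappa P(F(B^+)).$$
Sum over $B$, use Eqs. (4) and (5), and fix a small $\kappa$ independent of $\delta$. We obtain
$$\sum_BP(O(B),E_B,\ B\text{ spaced})\ge S/4.\tag{6}$$

*Step 4: inserting a pivotal hinge.* Fix the labels off the edges of $B$, compatibly with the event in Eq. (6). Add four evenly spread columns between consecutive marked columns of $B$. With the 50 rows, these columns form a coarse grid of bounded size. Its *terminals* are the sites of the side columns, the ends of the marked vertical edges, and the origin if it lies in $B$.

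Some terminal $a$ is joined to $0$ without the edges of $B$. If $B$ does not border the sink, another terminal $b$ is similarly joined to the sink. Otherwise, choose a coarse site $b\ne a$ on the bordering side, and append its edge to the sink to the path below.

Choose a simple coarse path from $a$ to $b$ that visits no other terminal. By a detour in the added columns, arrange that it uses one horizontal side of a coarse square whose other two corners are neither terminals nor on the path. Prescribe the edges of $B$ as follows.

- Place a hinge in the middle third of that square.
- In every horizontal coarse edge belonging to neither the path nor the square, make one bond of the middle third absent.
- For every vertical coarse edge of the path, place one weak vertical bond within distance $\kappa W/100$ of its column.
- Make all other horizontal bonds weak and all other vertical bonds absent.

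Now $0$ is joined to the sink exactly when the hinge is kept. Each bond in the second and third prescriptions has probability of order $1/W$ and has order $W$ allowed positions. Their number is bounded. The last prescription has probability at least $c$.

Each of the order $W$ hinge positions is therefore realized with probability at least $c\varepsilon^6$, where $c$ depends on $p$. A position lies in boundedly many boxes, so Eq. (6) gives
$$\sum_hP(h\text{ is a pivotal hinge})\ge c\varepsilon^6WS.\tag{7}$$

For the opposing term, assign to each edge $e$ near $\Delta_L$ a box $B(e)$ containing all sites of $\Delta_L$ within distance 20 of $e$. Each box is used at most $CW$ times. The label of $e$ can affect the connection only on $O(B(e))$. That event is independent of the labels within distance 8 of $e$, which decide whether $e$ is irregular.

An irregular rail requires seven connected strong bonds, or six together with a weak vertical bond. Thus
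$$\sum_eP(e\text{ is irregular and pivotal})\le C(\varepsilon^7+\varepsilon^6\delta)WS.\tag{8}$$

*Step 5: sharpness.* By Russo's formula, $\partial_t\theta_L$ is one eighth of the sum in Eq. (7) minus the sum in Eq. (8). Fix $\delta$ so small that the first term dominates, and let constants depend on $\delta$ from now on. Let $I_e$ be the probability that resampling the label of $e$ changes the connection event. Using the boxes $B(e)$ again, we have
$$\partial_t\theta_L\ge cS,\qquad|\partial_\rho\theta_L|\le CS,\qquad\sum_eI_e\le CS.\tag{9}$$

For any algorithm that determines the event, the inequality of Ref. [12] gives $\theta_L(1-\theta_L)\le\sum_er_eI_e$, where $r_e$ is the probability of reading label $e$. As in Ref. [13], choose $k$ uniformly in $\{1,\dots,L\}$ and explore the clusters of the boundary of $\Delta_k$.

A label is read only if a site within distance 9 is joined to that boundary. Hence $r_e\le(C/L)\sum_{k<L}\theta_k$. Since $1-\theta_L\ge c$,
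$$\partial_t\theta_L\ge c\,\frac{L\,\theta_L}{\sum_{k<L}\theta_k}.\tag{10}$$
Replacing the first 25 terms by $\theta_{25}$ extends this to all $L$, with a different constant.

Lemma 3.1 of Ref. [13] applies to any bounded convergent sequence of increasing differentiable functions obeying Eq. (10). It gives a threshold $t_c$ such that the sequence decays exponentially for $t<t_c$ and has a positive limit for $t>t_c$.

Independent bond percolation on $\mathbb Z^2$, with horizontal and vertical densities in $(0,1)$, percolates exactly when the densities sum to more than 1 [14]. At $\rho=\frac12$ the weak bonds alone percolate. At $\rho=2$ even the graph of all present bonds does not.

So there are arbitrarily close $\rho,\rho'$ such that $G(\rho',\frac12)$ percolates and $G(\rho,\frac12)$ does not. For the latter, $t_c\ge\frac12$, which gives the exponential tail for $G(\rho,0)$. By Eq. (9), $\theta_L$ is nondecreasing along the segment from $(\rho',\frac12)$ to $(\rho,1)$ when $|\rho-\rho'|$ is small. Hence $G(\rho,1)$ percolates. ∎

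## IV. Nematic Phase at Nonzero Temperature

Fix $\delta$ and $\rho$ as in Lemma 3.

### A. Absence of spin-glass order

Let $\Gamma_0$ be the graph of all present bonds of $\mathbb Z^d$, without the dead pairs and the rails of free hinges. Form $\Gamma_\eta$ by restoring each dead pair and each free hinge independently with probability $\eta$. This graph has a fixed finite range of dependence.

At $q=\eta=0$ it consists of disconnected copies of $G(\rho,0)$. For large $\ell$, the probability of crossing a cubic annulus of radii $\ell$ and $2\ell$ is then arbitrarily small. By continuity it stays small for small positive $q$ and $\eta$.

A path reaching distance $L$ produces a chain of order $L/\ell$ crossed annuli, of which a fixed fraction are independent. Counting such chains gives
$$P(\Gamma_\eta\text{ joins }x\text{ to distance }L)\le Ce^{-cL}.\tag{11}$$
Fix such $q$ and $\eta$, with $q$ also small enough that a hinge is free with probability $f\ge15/16$.

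*Proof of Theorem 1(b).* Fix the couplings, half-bonds and boundary spins. Call a small molecule inside the cube *melted* if it has an unsatisfied rung. By Lemma 1, for large $\beta$ the melted molecules are stochastically dominated by an independent set of density $\eta$.

Condition on the melted set. Add to $\Gamma_0$ all bonds of molecules that are melted, contain $x$, or are not inside the cube. Sum out the middle spins of the remaining free hinges.

The remaining dead pairs have weight 1, and the remaining free hinges have weights that depend only on axes. Every rung lies within one cluster of the augmented graph. Reversing all spins of a cluster therefore preserves both the weight and the conditioning.

Thus $s_x$ has conditional mean zero unless its cluster leaves the cube. It follows that $|\langle s_x\rangle|$ is at most the probability, given the disorder, that $\Gamma_\eta$ joins the 7-neighborhood of $x$ to distance $L-7$. This bound does not depend on the boundary spins, and Eq. (11) completes the proof. ∎

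### B. Connecting the layers

Give each free hinge an independent coin with success probability $1/(8f)\le2/15$. In every layer, keep the successful free hinges and delete the rails of all other hinges, the dead pairs and the irregular rails. The layers are then independent copies of $G(\rho,1)$.

Add the present bonds in direction 3 between proper sites, and call the result $\mathcal A$. The half-bonds at proper sites are independent of the layer graphs. We work in the three-dimensional sublattice through $x$. Let $\theta>0$ be the probability that a given site is proper and belongs to an infinite cluster of its layer.

We need a finite-size version of this percolation, so that it can withstand thermal fluctuations. We grow seeds as in Ref. [15], but use independent attempts in successive layers in place of the FKG inequality.

Let $r$ be a large perfect square, and set $R=r^2$ and $H=\lceil A\ln R\rceil$. Choose the constant $A$ so that
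$$R^3(1-q\theta/4)^{H-1}\to0,\qquad R^3e^{-cH}\to0,\tag{12}$$
with $c$ from Eq. (11).

For one side of the square of radius $10R$, the center is proper and joined to that side, within the square, with probability at least $\theta/4$. By reflection the same holds for the opposite side. Let the index $j$ below run in the direction normal to these sides.

Tile each layer of height $x_3+kH$ by $R\times R$ *blocks* $b=(j,l,k)$, and put
$$Z_\pm(b)=\{(j\pm j',\,l+l',\,k+1):\ 9\le j'\le11,\ |l'|\le11\}.$$
Let $U_b$ be the set of sites from level $k$ to level $k+1$ within in-plane distance $11R$ of $b$. A *source* is a site joined within its layer to distance $r$. Call $b$ *passable* if every source in $b$ is joined by $\mathcal A$, within $U_b$, to a source in $Z_+(b)$ and to a source in $Z_-(b)$.

**Lemma 4.** *The probability that a block is passable tends to 1 as $R\to\infty$.*

*Proof.* Reveal the layers upward, and fix $N$ proper sites in the current layer. Each has probability $q\theta$ of being bonded upward to a proper site in an infinite cluster. These events are translates of one event in a product space, so their covariances vanish at large separation. By Chebyshev's inequality, for large $N$ at least one occurs with probability $1-\gamma$ or more, where $\gamma=1/(20A)$. This holds uniformly in the chosen sites.

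A *seed* is a set of $N$ proper sites in one layer, of diameter at most $4N$. No path has two consecutive middle sites. So, with conditional probability at least $1-\gamma$, a seed produces a new seed in the next layer, joined to it within distance $2N$. This step uses only variables within bounded distance.

A line of successive seeds survives $H$ layers with probability at least $(1-\gamma)^H\ge r^{-1/4}$ for large $r$. It moves by only $O(\ln r)$. Now fix a source and a sign.

1. Choose $\sqrt r$ seeds along the path from the source, at mutual distances at least $\sqrt r/2$. Their lines are independent. One survives, except with probability at most $\exp(-r^{1/4})$.
2. In each of the next $H-1$ layers, make one attempt from a site of a surviving seed. With conditional probability at least $q\theta/4$, it is bonded upward to a path reaching the chosen side of the square of radius $10R$.
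3. After the first success, choose $\sqrt r$ seeds on that path, at mutual distances at least $4r$ and within $6r^{3/2}$ of its end. Their lines independently reach a source at level $k+1$, each with probability at least $r^{-1/4}$.

The first and third stages move by $o(R)$. The final source therefore lies in $Z_\pm(b)$, and all paths stay in $U_b$. A union bound over sources and signs gives a failure probability of at most
$$2R^2\big[(1-q\theta/4)^{H-1}+2\exp(-r^{1/4})\big]\to0.\qquad∎$$

### C. Thermal faults

Consider $\Lambda_L$ with boundary spins $e_1$. We use only blocks reached from the block of $x$ by steps $Z_\pm$, up to the top face at height $L$. For large $L$ these are far from every other face. The top face is parallel to the layers, so it cuts no molecule.

A *fault* is a bond of $\mathcal A$, other than a hinge rail, whose ends have different axes. Call $b$ *faulty* if a fault lies within distance 2 of $U_b$. Let $U_b'$ be the $2H$-neighborhood of $U_b$ in $\mathbb Z^d$. Let $\phi_b$ be the Gibbs probability in $U_b'\cap\Lambda_L$ that $b$ is faulty, maximized over the spins in $\Lambda_L\setminus U_b'$.

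**Lemma 5.** *Uniformly in the position of the top face, $\limsup_{\beta\to\infty}\mathbb E\phi_b\le CR^2He^{-cH}$.*

*Proof.* By Eq. (11), outside an event of the stated probability, all $\Gamma_0$-clusters within distance 3 of $U_b$ have diameter at most $H$. We show that, almost surely in that case, no ground state $s$ of $U_b'\cap\Lambda_L$ makes $b$ faulty. There are finitely many boundary conditions and relevant positions of the top face, so bounded convergence then gives the lemma.

By Lemma 1, the rails of $\mathcal A$ outside hinges are satisfied. A fault $e$ must therefore be a weak bond or a rung, and its magnitude has a density. Let $D$ be its $\Gamma_0$-cluster, and write $s_y=\sigma_ye_{a_y}$ with $\sigma_y=\pm1$. For $\xi\in\{\pm1\}^n$ with $\xi_1=1$, set
$$s_y^\xi=\xi_{a_y}\sigma_ye_1\qquad(y\in D).$$
This leaves spins above the top face unchanged, and keeps satisfied bonds within $D$ satisfied. Reoptimize the middle spins of the adjacent free hinges, and leave all other spins as they are.

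The rungs of the small molecules touching $D$ remain satisfied. Hence dead pairs keep their energy and, by Lemma 1, so do free hinges. No other bonds leave $D$. On each bond of $\Gamma_0$ in $D$, the average of $s_y^\xi\cdot s_z^\xi$ over $\xi$ equals $s_y\cdot s_z$.

The average energy of the $s^\xi$ is thus the ground-state energy, so every $s^\xi$ is a ground state. Since the ends of $e$ have different axes, two of these states have opposite spin products on $e$. Equality of their energies is a linear relation among the couplings in which $J_e$ has a nonzero coefficient. Only finitely many such relations are possible, and each has probability zero. ∎

### D. Nematic long-range order

We use the following case of Toom's stability theorem ([16], Theorems 5 and 6; see also [17]). Suppose that a random set of *bad* blocks satisfies
$$P(\text{all blocks of }X\text{ are bad})\le\zeta^{|X|}\quad\text{for every finite }X.\tag{13}$$
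Declare all blocks above some level *winning*. A lower block $b$ is winning if it is not bad and either all of $Z_+(b)$ or all of $Z_-(b)$ are winning. The sets $Z_\pm$ have disjoint convex hulls. The theorem then says that a given block is winning with probability tending to 1 as $\zeta\to0$, uniformly in the level.

*Proof of Theorem 1(a).* By property 3 of Lemma 2, we can couple the hinge coins so that every successful free hinge inside $\Lambda_L$ has $\omega_h=1$. We take the coins conditionally independent of the spins, given the disorder and $\omega$.

Among the blocks in use, call $b$ bad if it is faulty or not passable. Passability is independent for blocks separated by a fixed number of blocks. For blocks so separated, the Gibbs property bounds the probability that all are faulty by $\mathbb E\prod\phi_b=\prod\mathbb E\phi_b$.

If all of $X$ is bad, at least half of its blocks are bad for the same reason. A fraction $1/k_0$ of these are well separated, with $k_0$ an absolute constant. The probability in Eq. (13) is therefore at most
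$$2^{|X|+1}\alpha^{|X|/(2k_0)},$$
where $\alpha$ bounds both $P(b\text{ not passable})$ and $\mathbb E\phi_b$.

By Lemmas 4 and 5 and Eq. (12), $\alpha$ becomes arbitrarily small if we take first $R$ and then $\beta$ large. Declare the blocks above the top face winning. Toom's theorem then makes the block of $x$ winning with probability at least $1-\theta/4$, for all large $L$.

Let $I$ be the event that $x$ is proper and lies in an infinite cluster of its layer. It has probability $\theta$ and makes $x$ a source. If the block of $x$ is also winning, $\mathcal A$ joins $x$ to the boundary through blocks without faults.

The axis is constant over the proper sites of this path. Across a hinge, this follows from property 1 of Lemma 2 and the absence of faults on its rungs. Hence $s_x=\pm e_1$. Since $Q\ge-1$, the event $I$ contributes at least $\theta-2(\theta/4)$ to the mean of $Q(s_x\cdot e_1)$.

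The complement of $I$ contributes a nonnegative amount. If $x$ is proper, this is property 2 of Lemma 2, because $I$ is determined by the disorder and the coins. If $x$ is not proper, which depends only on the couplings, it is Theorem 2. Thus $\mathbb E\langle Q(s_x\cdot e_1)\rangle_{\Lambda_L}\ge\theta/2$. ∎

## V. Conclusion

The cubic-spin spin glass has a nematic phase without spin-glass order on $\mathbb Z^d$, for all $d\ge3$, $n\ge3$ and $0<p<1$. For given $d$ and $p$, one translation-invariant distribution of independent couplings serves for every $n\ge3$.

Two features of the phase diagrams of Ref. [2] hold on every lattice and for all couplings. Spin-glass order cannot set in before nematic order, and a separate nematic phase is impossible for $n=2$.

The distribution in Theorem 1 is anisotropic and close to a percolation threshold. The proof does not decide whether the undiluted, isotropic $\pm J$ model has a separate nematic phase on the cubic lattice, and it does not establish a spin-glass phase at nonzero temperature.
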